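\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.6em,itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
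\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}

\title[Systems of dimension sequences in local UFDs]{Systems of dimension sequences in local unique factorization domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which dimension sequences can be prescribed simultaneously
for the rings \((R/\fp)_{\fq/\fp}\), where \(\fp\subsetneq\fq\) run
through a finite poset of primes of a local unique factorization domain
(UFD) \(R\). The ring \(R\) can be chosen with any countable residue
field, in equal or mixed characteristic, and with only finitely many
nonprincipal primes. In particular, every dimension sequence of a UFD
of finite positive dimension, realized by Tran, Vo, and Nguyen with a
semilocal \(\mathbb Q\)-algebra, is realized by a local UFD in every
characteristic.
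\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let \(A[n]\) denote the polynomial ring in \(n\) variables over a ring
\(A\), and call \((\dim A[n])_{n\ge0}\) the \emph{dimension sequence}
of \(A\). Seidenberg found the possible values of its first two terms
\cite{Seidenberg1953,Seidenberg1954}, and Arnold and Gilmer described
all the sequences that occur \cite{ArnoldGilmer}. In Parker's
formulation \cite{Parker}, they are the sequences of nonnegative
integers with
\begin{equation}\label{eq:P}
 a_n+1\le a_{n+1}\le a_n+\left\lfloor\frac{a_n+1}{n+1}\right\rfloor
 \qquad(n\ge0).
\end{equation}

A Noetherian ring has \(a_n=a_0+n\). Bouvier conjectured that a
finite-dimensional UFD can violate this equality; see
\cite{BouvierKabbaj,FontanaKabbaj}. Tran, Vo, and Nguyen recently
proved the conjecture. They showed that a sequence with \(a_0\ge1\)
belongs to some UFD exactly when it satisfies \eqref{eq:P} and
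\begin{equation}\label{eq:K}
 a_1\le2a_0
\end{equation}
\cite[Theorem~1.1]{TVN}. Their construction uses Hilbert
irreducibility over \(\mathbb Q\) and produces semilocal
\(\mathbb Q\)-algebras. The given sequence is written as a finite
maximum of basic sequences, and each of these is placed at its own
maximal ideal. Localizing at a maximal ideal therefore retains only a
basic sequence.

We remove both restrictions, and we solve a more general problem. For
primes \(\fp\subsetneq\fq\) of \(A\), put
\[
 A_{\fp,\fq}=(A/\fp)_{\fq/\fp}.
\]
We ask which dimension sequences can be prescribed for finitely many of
these rings at once. A \emph{bounded poset} will mean a finite poset
\(Y\) with a least element \(0\) and a greatest element \(\top\ne0\).
A \emph{\(Y\)-marking} of a local domain \((R,\fm)\) is a family of
primes \((\fp_x)_{x\in Y}\) with \(\fp_0=0\) and \(\fp_\top=\fm\),
such that \(\fp_x\subseteq\fp_y\) if and only if \(x\le y\).

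\begin{theorem}\label{thm:main}
Let \(Y\) be a bounded poset, and let \((a^{xy}_n)_{n\ge0}\) be an
integer sequence for each pair \(x<y\) in \(Y\). There is a local UFD
\(R\) with a \(Y\)-marking such that
\[
 \dim R_{\fp_x,\fp_y}[n]=a^{xy}_n\qquad(x<y,\ n\ge0)
\]
if and only if the following conditions hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every \(a^{xy}\) satisfies \eqref{eq:P} and has \(a^{xy}_0\ge1\);
\item \(a^{xy}_n+a^{yz}_n\le a^{xz}_n+n\) for all \(x<y<z\) and
\(n\ge0\);
\item every \(a^{0y}\) satisfies \eqref{eq:K}.
\end{enumerate}
In that case, given any countable discrete valuation ring (DVR)
\(\Lambda\), one can choose \(R\) to be countable, to dominate
\(\Lambda\) with the same residue field, and to have only finitely many
nonprincipal primes.
\end{theorem}

The case \(Y=\{0,\top\}\) already strengthens the theorem of Tran, Vo,
and Nguyen.

\begin{corollary}[Local realization]\label{cor:local}
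Let \(k\) be a countable field, possibly finite. Every integer sequence
with \(a_0\ge1\) that satisfies \eqref{eq:P} and \eqref{eq:K} is the
dimension sequence of a local UFD with coefficient field \(k\) and
finitely many nonprincipal primes. If \(k\) has positive
characteristic, there is also a realization by a local UFD of
characteristic zero with residue field \(k\).
\end{corollary}

Theorem~\ref{thm:main} comes from a construction that prescribes the
whole nonprincipal spectrum. An \emph{atom} of a bounded poset
\(\Omega\) is a minimal nonzero element, and \(\Omega^+\) is the set
of nonzero elements that are not atoms. A \emph{weighting} of
\(\Omega\) assigns \(r(x,y)\in\{1,2,\ldots,\infty\}\) to each pair
\(x<y\) so that
\begin{equation}\label{eq:weights}
 r(x,y)+r(y,z)\le r(x,z)\quad(x<y<z),\qquad
 r(0,x)=1\quad(x\text{ an atom}).
\end{equation}
We set \(r(y,y)=0\) and
\begin{equation}\label{eq:H}
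 H_{xy}(n)=\max_{x=x_0<\cdots<x_j=y}\
 \sum_{i=1}^j\min\bigl(n+1,r(x_{i-1},x_i)\bigr).
\end{equation}
The symbol \(\dim_{\mathrm v}\) denotes valuative dimension.

\begin{theorem}\label{thm:weighted}
Let \(\Omega\) be a bounded poset with a weighting \(r\), and let
\(\Lambda\) be a countable DVR. There is a countable local UFD \(R\),
dominating \(\Lambda\) with the same residue field, and an
\(\Omega\)-marking of \(R\) with the following properties. The
nonprincipal primes of \(R\) are exactly the \(\fp_x\) with
\(x\in\Omega^+\), and for all \(x<y\) and \(n\ge0\),
\[
 \dim R_{\fp_x,\fp_y}[n]=n+H_{xy}(n),\qquad
 \dim_{\mathrm v}R_{\fp_x,\fp_y}=r(x,y).
\]
\end{theorem}

Finite posets of primes in UFDs have been studied before. Colbert and
Loepp embedded every finite poset as a saturated subset of the spectrum
of a Noetherian UFD \cite{ColbertLoepp}; there all the sequences have
the form \(a_0+n\). Heinzer, Rotthaus, and Wiegand constructed
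three-dimensional local UFDs with any prescribed finite positive number
of height-two primes \cite{HRW}.

Two preliminary results are taken from \cite{TVN}: the prime-flag
formula and the decomposition of a sequence into basic profiles. We
include short proofs in the form needed here. That paper also schedules
countably many finite tasks and uses valuations to preserve lower
bounds, as we do. Our rings are otherwise built differently, and we use
none of its realization theorems. They are unions of Cohen--Macaulay
local UFDs in which prime elements stay prime, a way of obtaining
factoriality familiar from Heitmann's work \cite{Heitmann}. The basic
step is a forcing algebra in the sense of Hochster
\cite{HochsterSolid}. In Section~\ref{sec:stages} it removes unwanted
primes, while chosen tuples remain analytically independent. In
Section~\ref{sec:bounds} it makes every longer tuple analytically
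dependent.

All rings are commutative with identity, and local rings need not be
Noetherian. Cohen--Macaulay rings are Noetherian. The zero ideal counts
as principal. Countability of \(\Lambda\) is used to schedule the
construction, and we make no claim about uncountable residue fields.

\section{Prime chains and analytic independence}\label{sec:background}

We write \(\kappa(\fp)=\Frac(A/\fp)\), and \(\kappa(V)\) for the
residue field of a valuation ring \(V\). The following standard facts
will be used.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item In a Cohen--Macaulay local ring,
\(\Ht(\fq/\fp)=\Ht\fq-\Ht\fp\), and \(i\) nonunits generating an ideal
of height \(i\) form a regular sequence in every order. Its quotient
domains are universally catenary and satisfy the dimension formula
\cite[Theorems~15.6, 17.4, 17.9]{Matsumura}.
\item A local domain is dominated by a valuation ring of its fraction
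field. If it is Noetherian and not a field, that ring can be taken to be
a DVR \cite[Tag~00PH]{Stacks}. If \(W\) is a valuation ring of a field
\(E\), and \(K\) is a subfield, then
\(\trdeg_{\kappa(W\cap K)}\kappa(W)\le\trdeg_KE\)
\cite[Ch.~VI, \S10]{Bourbaki}.
\item In a Noetherian local ring of dimension at most \(t\), any
\(t+1\) nonunits are a zero of a homogeneous polynomial with a unit
coefficient. This holds because analytic spread is at most the
dimension \cite[Proposition~5.1.6]{HunekeSwanson}.
\end{enumerate}
For a valuation ring \(V\) and indeterminates \(\sigma\), we denote by
\(V(\sigma)\) the localization of \(V[\sigma]\) at \(\fm_V[\sigma]\).
It is a valuation ring with residue field \(\kappa(V)(\sigma)\).

\begin{definition}\label{def:spread}
Let \(\fp\subsetneq\fq\) be primes of \(A\), and let
\(\bu=(u_1,\ldots,u_\ell)\) be a nonempty tuple in \(\fq\).
A \emph{relation} for \(\bu\) at \((\fp,\fq)\) is a homogeneous
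polynomial \(F\) over \(A\) that has a coefficient outside \(\fq\) and
satisfies \(F(\bu)\in\fp\). The tuple is \emph{independent} at
\((\fp,\fq)\) if it has no relation. The \emph{spread}
\(\rho_A(\fp,\fq)\) is the supremum of the lengths of independent
tuples.

A \emph{witness} for \(\bu\) at \((\fp,\fq)\) is a homomorphism
\(\psi\colon A\to V\) to a valuation ring such that
\[
 \psi(\fp)=0,\qquad \psi^{-1}(\fm_V)=\fq,\qquad \psi(u_1)\ne0,
\]
and the quotients \(\psi(u_i)/\psi(u_1)\), \(2\le i\le\ell\), lie in
\(V\) and have algebraically independent residues over \(\kappa(\fq)\).
We call \(\psi^{-1}(\fm_V)\) the \emph{center} of \(\psi\). The witness
is \emph{discrete} if \(V\) is a DVR and \(\ker\psi=\fp\).
\end{definition}

Given a witness, we write \(w(a)\) for the value of \(\psi(a)\), so
that \(w=\infty\) on \(\ker\psi\). For a finitely generated ideal
\(J\), we write \(w(J)\) for the least value on \(J\).

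Independence is analytic independence in \(A_{\fp,\fq}\). Clearing
denominators shows that the spread depends only on this ring. A single
element of \(\fq\setminus\fp\) is independent, and subtuples of
independent tuples are independent. If \(p\) is a prime element of a
UFD \(A\), then
\begin{equation}\label{eq:principal}
 \rho_A(0,pA)=1,
\end{equation}
since dividing a pair by its greatest common divisor gives a linear
relation.

\begin{lemma}\label{lem:witness}
A tuple with a witness is independent. Conversely, let \(\bu\) be
independent at \((\fp,\fq)\), and put
\(E=A_{\fp,\fq}[u_2/u_1,\ldots,u_\ell/u_1]\subseteq\kappa(\fp)\).
Then \(\fq E\) is prime. The local ring \(S=E_{\fq E}\), called the
\emph{chart} of \(\bu\), has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every prime \(\fn\) of \(S\) with \(u_1\notin\fn\), there is
a witness whose kernel is the inverse image of \(\fn\) in \(A\).
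\item If \(A\) is Cohen--Macaulay and local, then \(\bu\) has a discrete
witness, and
\[
 \dim S=\Ht\fq-\Ht\fp-\ell+1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \(\psi\) is a witness and \(F(\bu)\in\fp\), with \(F\)
homogeneous. Apply \(\psi\), divide by \(\psi(u_1)^{\deg F}\), and
reduce modulo \(\fm_V\). This shows that all coefficients of \(F\) lie
in \(\fq\).

If \(\bu\) is independent, then \(u_1\notin\fp\). By homogenization,
the kernel of \(A_{\fp,\fq}[U_2,\ldots,U_\ell]\to E\) lies in the
extension of \(\fq\). Hence \(E/\fq E=\kappa(\fq)[U_2,\ldots,U_\ell]\).
Any valuation ring dominating \(S/\fn\) now gives the witness in (a).
For (b), use \(\fn=0\) and (F2), and apply the dimension formula to
\(A_{\fp,\fq}\subseteq E\).
\end{proof}

The spread exceeds the residue capacity of \cite{TVN} by one, and the
next statement is a reformulation of \cite[Theorem~2.3]{TVN}.

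\begin{theorem}[The prime-flag formula]\label{thm:flag}
For primes \(\fp\subsetneq\fq\) of a finite-dimensional domain \(A\),
\[
 \dim A_{\fp,\fq}[n]=n+
 \max_{\fp=\fq_0\subsetneq\cdots\subsetneq\fq_j=\fq}\
 \sum_{i=1}^j\min\bigl(n+1,\rho_A(\fq_{i-1},\fq_i)\bigr).
\]
\end{theorem}

\begin{proof}
We may assume that \((A,\fq)\) is local and \(\fp=0\). Given primes
\(\fa\subsetneq\fb\), choose an independent tuple \(\bu\) of length
\(\ell=\min(n+1,\rho_A(\fa,\fb))\). For \(0\le i<\ell\), let \(\fP_i\)
be the kernel of
\[
 A[n]\longrightarrow\kappa(\fa)[X_{i+1},\ldots,X_n],\qquad
 X_h\longmapsto u_{h+1}/u_1\quad(h\le i).
\]
Independence gives \(\fP_i\subseteq\fb[n]\). The elements
\(u_1X_i-u_{i+1}\) and \(u_1\) show that
\[
 \fa[n]=\fP_0\subsetneq\cdots\subsetneq\fP_{\ell-1}\subsetneq\fb[n].
\]
Joining these chains along a flag, and adding \(n\) primes above
\(\fq[n]\), gives the lower bound.

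For a prime \(\fP\) of \(A[n]\), put
\(\theta(\fP)=\trdeg_{\kappa(\fP\cap A)}\kappa(\fP)\), an integer
between \(0\) and \(n\). Let \(\fP\subsetneq\fQ\) have contractions
\(\fa\subseteq\fb\). If \(\fa=\fb\), then
\(1\le\theta(\fP)-\theta(\fQ)\). Otherwise choose a valuation ring
\(W\) of \(\kappa(\fP)\) dominating \(A[n]_{\fP,\fQ}\), and put
\(V=W\cap\kappa(\fa)\). Finitely many elements of \(V\) can always be
written as \(u_i/u_1\) with all \(u_i\in\fb\). So
Lemma~\ref{lem:witness} gives
\(\trdeg_{\kappa(\fb)}\kappa(V)\le\rho_A(\fa,\fb)-1\), and (F2) gives
\[
 \theta(\fQ)\le\trdeg_{\kappa(\fb)}\kappa(W)
 \le\rho_A(\fa,\fb)-1+\theta(\fP).
\]
Thus \(1\le\theta(\fP)-\theta(\fQ)+\min(n+1,\rho_A(\fa,\fb))\).
Sum these inequalities along a prime chain of \(A[n]\). The
\(\theta\)-terms contribute at most \(n\). Extending the flag of
contractions to run from \(0\) to \(\fq\) gives the upper bound.
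\end{proof}

In terms of the \emph{excess} \(e(n)=a_n-n\), condition \eqref{eq:P}
reads
\begin{equation}\label{eq:excess}
 e(n)\le e(n+1)\le e(n)+\left\lfloor\frac{e(n)}{n+1}\right\rfloor.
\end{equation}
Equivalently, \(e(n)\) is nondecreasing and \(e(n)/(n+1)\) is
nonincreasing.

\begin{proposition}[Necessary conditions]\label{prop:necessary}
The sequences attached to a marking of a finite-dimensional local
domain satisfy conditions \textup{(i)} and \textup{(ii)} of
Theorem~\ref{thm:main}. For a UFD they also satisfy \textup{(iii)}.
\end{proposition}

\begin{proof}
We use Theorem~\ref{thm:flag}. The two monotonicity properties hold for
each function \(\min(n+1,\rho)\), and they pass to sums and maxima.
This gives (i). Concatenating flags gives (ii). For (iii), put
\(d=\Ht\fp_y\) and \(n=1\). A flag from \(0\) to \(\fp_y\) with fewer
than \(d\) links contributes at most \(2d-2\). In a flag with \(d\)
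links, the first nonzero prime has height one, so the flag contributes
at most \(2d-1\) by \eqref{eq:principal}.
\end{proof}

\section{Numerical reduction}\label{sec:numerical}

A \emph{profile} is a function
\[
 n\longmapsto\sum_{i=1}^j\min(n+1,r_i),\qquad
 j\ge1,\quad r_i\in\{1,2,\ldots,\infty\}.
\]
The following lemma is one direction of \cite[Proposition~3.1]{TVN};
compare \cite{ArnoldGilmer,Parker}.

\begin{lemma}\label{lem:profiles}
An integer function \(e\) with \(e(0)\ge1\) that satisfies
\eqref{eq:excess} is a maximum of finitely many profiles.
\end{lemma}

\begin{proof}
For \(N\ge0\), write \(e(N)=q_N(N+1)+b_N\) with \(0\le b_N\le N\).
The profile
\[
 \varphi_N(n)=q_N\min(n+1,N+1)+\min(n+1,b_N)
\]
equals \(e(N)\le e(n)\) for \(n\ge N\). Put
\(\delta(n)=e(n)-q_N(n+1)\). By \eqref{eq:excess}, once
\(\delta(n)<n+1\), the function \(\delta\) is nonincreasing from \(n\)
on. Since \(\delta(N)=b_N\), we obtain \(\delta(n)\ge\min(n+1,b_N)\)
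for \(n\le N\). Hence \(\varphi_N\le e\) everywhere, and
\(e=\sup_N\varphi_N\).

We also obtain \(\delta(N+1)\le b_N\). So the pairs \((q_N,b_N)\) are
lexicographically nonincreasing, and equal a fixed \((q,b)\) for
\(N\ge N_0\). The supremum of the \(\varphi_N\) with \(N\ge N_0\) is
the single profile \(q(n+1)+\min(n+1,b)\).
\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that sequences \(a^{xy}\), indexed by the pairs \(x<y\) of a
bounded poset \(Y\), satisfy \textup{(i)--(iii)}. Then \(Y\) is a
subposet of a weighted bounded poset \(\Omega\), with the same least
and greatest elements, such that \(a^{xy}_n=n+H_{xy}(n)\) for all
\(x<y\) in \(Y\) and \(n\ge0\).
\end{proposition}

\begin{proof}
Let \(e^{xy}\) be the excess of \(a^{xy}\), and write it as a finite
maximum of profiles. We build a directed multigraph with weighted
edges, starting from the vertex set \(Y\). For each profile
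\((r_1,\ldots,r_j)\) used for \(e^{xy}\), arranged in nondecreasing
order, insert a path from \(x\) to \(y\) with new interior vertices and
edge weights \(r_1,\ldots,r_j\). If \(x=0\) and \(r_1>1\), also insert
a \emph{bypass} of the first edge: a path with the same endpoints as
that edge, one new interior vertex, and two edges of weight one.

Define the \emph{value} of a directed path at \(n\) to be the sum of
\(\min(n+1,\text{weight})\) over its edges. An inserted path from \(x\)
to \(y\) has value at most \(e^{xy}(n)\). This stays true when its
first edge is replaced by the bypass. For \(n\ge1\), the replacement
does not increase the value. For \(n=0\), the new value is \(j+1\).
Here all \(r_i\ge2\), so (iii) gives
\(2j\le e^{0y}(1)\le2e^{0y}(0)-1\), whence \(j+1\le e^{0y}(0)\).

A directed path between vertices of \(Y\) breaks at its vertices in
\(Y\) into paths of these two kinds. Therefore the graph is acyclic,
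and reachability makes its vertex set a bounded poset \(\Omega\) that
induces the given order on \(Y\). By (ii), the largest value of a path
from \(x\) to \(y\) is exactly \(e^{xy}(n)\) for \(x<y\) in \(Y\).

For \(x<y\) in \(\Omega\), let \(r(x,y)\) be the largest total weight
of a path from \(x\) to \(y\). This function is superadditive. A path
from \(0\) to an atom is a single edge without a bypass, so it has
weight one. Thus \eqref{eq:weights} holds.

Finally, \(H_{xy}(n)\) is the largest value of a path from \(x\) to
\(y\). Indeed, the vertices of a path form a chain whose sum in
\eqref{eq:H} is at least the value of the path. Conversely, replace
each link of a chain by a path of largest weight, and use the
subadditivity of \(\min(n+1,\cdot)\).
\end{proof}

\section{Stages and forcing algebras}\label{sec:stages}

Fix \(\Omega\), \(r\), and \(\Lambda\) as in
Theorem~\ref{thm:weighted}. Let \(\pi\) be a uniformizer of
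\(\Lambda\), and let \(k=\Lambda/\pi\Lambda\). In this section and the
next we assume \(\Omega^+\ne\varnothing\), so that \(\top\in\Omega^+\).

\subsection{Stages}

\begin{definition}\label{def:stage}
A \emph{stage} consists of the following data.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item A Cohen--Macaulay local UFD \(A\), essentially of finite type
over \(\Lambda\), which dominates \(\Lambda\) and has residue field
\(k\).
\item \emph{Marked primes} \(P_x\), \(x\in\Omega\), with
\(P_x\subseteq P_y\) for \(x\le y\). We require that \(P_0=0\), that
\(P_\top=\fm_A\), that \(P_x\) be principal for each atom \(x\), and
that \(\pi\in P_x\) for \(x\in\Omega^+\).
\item \emph{Guards} \(c_y\in A\setminus P_y\), \(y\in\Omega\), with
\(c_y\in P_x\) whenever \(x\not\le y\).
\item For each \(x<y\), a tuple \(\bu_{xy}\) independent at
\((P_x,P_y)\), of finite length \(\ell(x,y)\le r(x,y)\).
\end{enumerate}
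A second stage, written with primes, \emph{extends} the first if:
\(A\subseteq A'\) is a local inclusion of \(\Lambda\)-algebras; each
prime element \(p\) of \(A\) is prime in \(A'\), with
\(pA'\cap A=pA\); \(P_x\subseteq P'_x\) and \(c_x\mid c'_x\) for all
\(x\); and each \(\bu_{xy}\) is an initial segment of \(\bu'_{xy}\).
\end{definition}

By (S3), the marked primes form an \(\Omega\)-marking. Thus \(P_x\) has
height one for an atom \(x\), and height at least two for
\(x\in\Omega^+\). Extension is transitive, and \(P'_x=P_xA'\) for an
atom \(x\). For \(x\in\Omega^+\) we allow \(P'_x\cap A\) to be larger
than \(P_x\). The guards limit this growth: if \(a\notin P_y\), then
after replacing \(c_y\) by \(ac_y\), the element \(a\) stays outside
the prime marked by \(y\) in all extensions. A \emph{witness for
\((x,y)\)} means a witness for \(\bu_{xy}\) at \((P_x,P_y)\).

There is an initial stage. Take indeterminates \(E_x\),
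\(x\in\Omega\setminus\{0\}\), and put \(A=\Lambda[E]_{(\pi,E)}\). Let
\(P_y\) be generated by the \(E_x\) with \(0<x\le y\), together with
\(\pi\) if \(y\in\Omega^+\). Set
\[
 c_y=\prod_{x\not\le y}E_x,\qquad \bu_{xy}=(E_y).
\]

\begin{lemma}[Adding a variable]\label{lem:variable}
Let \(U\subseteq\Omega^+\) be nonempty and upward closed. Given a
stage, put \(A'=A[T]_{(\fm_A,T)}\). Put \(P'_x=(P_x,T)A'\) for
\(x\in U\), and \(P'_x=P_xA'\) otherwise. With the same guards and
tuples, this is an extension. If \(x<y\), \(x\notin U\), and
\(y\in U\), then \((\bu_{xy},T)\) is independent at \((P'_x,P'_y)\).
\end{lemma}

\begin{proof}
Only independence needs checking. Extend a witness \(\psi\colon A\to V\)
for \((x,y)\) to \(A[T]\to V(\sigma)\) as follows. Send \(T\) to \(0\)
if \(x\in U\), to \(\sigma\) if \(y\notin U\), and to
\(\sigma\psi(u_1)\) otherwise, where \(u_1\) is the first entry of
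\(\bu_{xy}\). The map extends to \(A'\), kills \(P'_x\), and has center
\(P'_y\). It is a witness for \(\bu_{xy}\), and in the last case also
for \((\bu_{xy},T)\).
\end{proof}

\subsection{The forcing step}

The next lemma is a variant of classical results on generic linear
forms; compare \cite{HochsterGrade}.

\begin{lemma}\label{lem:linear}
Let \(A\) be a Cohen--Macaulay local UFD. Let
\(J=(f_1,\ldots,f_\mu)\subseteq\fm_A\) and \(g\in\fm_A\) satisfy
\begin{equation}\label{eq:heights}
 \Ht J\ge2,\qquad \Ht(J,g)\ge3.
\end{equation}
Put \(L=g-\sum_if_iT_i\) and \(C=A[T_1,\ldots,T_\mu]/(L)\). Then \(C\)
is a Cohen--Macaulay UFD containing \(A\). For each prime element \(p\)
of \(A\), the ideal \(pC\) is the kernel of
\(C\to\kappa(pA)[T]/(L)\). In particular, it is prime and contracts to
\(pA\).
\end{lemma}

\begin{proof}
Let \(D\) be \(A\) or \(A/pA\). In this Cohen--Macaulay domain, some
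\(f_i\) is nonzero, and the coefficients of \(L\) generate an ideal of
height at least two. Every associated prime of \(D[T]/(L)\) has height
one in \(D[T]\). If such a prime met \(D\setminus\{0\}\), it would be
extended from a height-one prime of \(D\) containing all coefficients
of \(L\), which is impossible. Hence \(D[T]/(L)\) embeds in
\((\Frac D)[T]/(L)\), a polynomial ring over \(\Frac D\).

Thus \(C\) is a Cohen--Macaulay domain containing \(A\), and \(pC\) is
as stated. Inverting the prime elements of \(A\) turns \(C\) into a
polynomial ring over a field. By Nagata's criterion
\cite[Theorem~20.2]{Matsumura}, \(C\) is a UFD.
\end{proof}

In a stage, a pair \(x<y\) \emph{crosses} an ideal \(J\) if
\(J\not\subseteq P_x\) and \(J\subseteq P_y\).

\begin{proposition}[Forcing]\label{prop:forcing}
In a stage, let \(J=(f_1,\ldots,f_\mu)\subseteq\fm_A\) and \(g\in A\)
satisfy \eqref{eq:heights}. Suppose that for every pair crossing \(J\)
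we have chosen a witness with
\[
 w(J)<w(g).
\]
Then \(A'=C_{(\fm_A,T)}\), with \(C\) as above, is the ring of an
extension with the same guards and tuples, and \(P'_x\cap A=P_x\) for
all \(x\). Each chosen witness extends to a witness on \(A'\) with the
same valuation ring. If \(J\subseteq P_y\), then
\begin{equation}\label{eq:local-form}
 A'_{P'_y}=A_{P_y}[T]_{(P_y,T)}\big/\bigl(g-\textstyle\sum_if_iT_i\bigr).
\end{equation}
\end{proposition}

\begin{proof}
If \(J\subseteq P_x\), then \((0,x)\) crosses \(J\), so \(g\in P_x\).
In particular \(g\in\fm_A\), and Lemma~\ref{lem:linear} applies. For
such \(x\) put \(\widetilde P_x=(P_x,T)C\), so that
\(C/\widetilde P_x=A/P_x\). If \(J\not\subseteq P_x\), let
\(\widetilde P_x\) be the kernel of \(C\to\kappa(P_x)[T]/(L)\). In the
latter case, for any \(f_i\notin P_x\) we have
\begin{equation}\label{eq:chart}
 C[1/f_i]=A[1/f_i][T_j:j\ne i],\qquad
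 \widetilde P_x=P_xC[1/f_i]\cap C.
\end{equation}
Each \(\widetilde P_x\) is a prime over \(P_x\). By
Lemma~\ref{lem:linear}, \(\widetilde P_0=0\), and
\(\widetilde P_x=P_xC\) for each atom \(x\).

For each \(x<y\), we extend a witness \(\psi\colon A\to V\) for
\((x,y)\) to a map on \(C\) that kills \(\widetilde P_x\) and has
center \(\widetilde P_y\). There are three cases.

If \(J\subseteq P_x\), take any witness and send every \(T_j\) to zero.

If \(J\not\subseteq P_y\), take any witness and choose
\(f_i\notin P_y\). Using \eqref{eq:chart}, map \(C[1/f_i]\) to
\(V(\sigma_j:j\ne i)\) by \(T_j\mapsto\sigma_j\).

If \((x,y)\) crosses \(J\), take the chosen witness and an index \(i\)
with \(w(f_i)=w(J)<\infty\). Send \(T_i\) to
\(\psi(g)/\psi(f_i)\in\fm_V\) and the other \(T_j\) to zero. The center
is \((P_y,T)C\). Since \(\psi(f_i)\ne0\), we have \(f_i\notin P_x\),
and the map extends to \(C[1/f_i]\to\Frac V\). It therefore kills
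\(\widetilde P_x\), by \eqref{eq:chart}.

It follows that
\(\widetilde P_x\subseteq\widetilde P_y\subseteq
\widetilde P_\top=(\fm_A,T)C\).
So the ideals \(P'_x=\widetilde P_xA'\) are prime, and the maps extend
to \(A'\). In the first and third cases, \(\kappa(P_y)\) and
\(\kappa(V)\) are unchanged. In the second, the same indeterminates are
adjoined to both. Hence the extended maps are witnesses, which proves
(S4). The other assertions follow from Lemma~\ref{lem:linear} and the
definition of the \(\widetilde P_x\).
\end{proof}

\begin{corollary}[Removing unmarked primes]\label{cor:radical}
In a stage, let \(J\) be a proper ideal of height at least two, and let
\(b\) belong to every marked prime containing \(J\). Then
\(b\in\sqrt{JA'}\) in some extension.
\end{corollary}

\begin{proof}
Choose \(M\) so large that \(J^*=(J:b^M)\) equals \((J:b^{M+1})\). If
\(J^*=A\), there is nothing to do. Otherwise \(b\) is a nonzerodivisor
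modulo \(J^*\supseteq J\), so \(\Ht J^*\ge2\) and \(\Ht(J^*,b)\ge3\).
For each pair crossing \(J^*\), choose a discrete witness. It has
\(w(J^*)<\infty\) and \(w(b)>0\). For large \(N\), all these finitely
many witnesses satisfy \(w(J^*)<w(b^N)\).
Proposition~\ref{prop:forcing} gives \(b^N\in J^*A'\), and so
\(b^{M+N}\in JA'\).
\end{proof}

\section{Upper bounds for spreads}\label{sec:bounds}

We now show that any tuple longer than the prescribed weight acquires a
relation in some extension. For a pair of nonprincipal marked primes,
we enlarge the smaller prime. A principal prime cannot be enlarged, and
there we use forcing.

\subsection{Pairs of nonprincipal primes}

We use Bertini's theorem in the following form
\cite[Th\'eor\`eme~6.3]{Jouanolou}. Over an algebraically closed field,
if a morphism from an irreducible variety to projective space has image
of dimension at least two, then the inverse image of a general
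hyperplane is irreducible.

\begin{lemma}\label{lem:divisor}
Let \(S_1,\ldots,S_j\) be local \(k\)-subalgebras of a field \(K\),
where \(j\ge1\). Suppose that each is essentially of finite type over
\(k\), has fraction field \(K\), and has dimension at least two. For
every \(c\in K^\times\), there is a local ring \(O\subsetneq K\) that
contains all the \(S_i\) and in which \(c\) is a unit.
\end{lemma}

\begin{proof}
Write \(S_i=\mathcal O_{Z_i,\zeta_i}\) for a projective model \(Z_i\)
of \(K/k\). Let \(Z\) be the reduced closure of the image of
\(\Spec K\) in \(\prod_iZ_i\), again a projective model of \(K/k\).
Choose a closed point \(\eta_i\) of the fiber of \(Z\to Z_i\) over
\(\zeta_i\). Then \(S_i\subseteq\mathcal O_{Z,\eta_i}\). The residue
extension is finite, so \(\eta_i\) has codimension \(\dim S_i\ge2\).
Let \(Z^\circ\subseteq Z\) be the dense open set on which \(c\) is a
unit. It suffices to find a point \(\xi\in Z^\circ\) of codimension one
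that specializes to every \(\eta_i\), for then
\(O=\mathcal O_{Z,\xi}\) works.

Let \(\bar Z\) be an irreducible component of \(Z\times_k\bar k\), with
its reduced structure. The map \(\bar Z\to Z\) is integral and
surjective, so it preserves dimensions of closures of points. Lift the
\(\eta_i\) to \(\bar Z\), and let \(W\) be the union of the closures of
the lifts. It has codimension at least two.

The forms of a sufficiently large degree that vanish on \(W\) have base
locus \(W\) and define an immersion of \(\bar Z\setminus W\). Let \(D\)
be the zero set of a general such form. By Bertini's theorem,
\(D\setminus W\) is irreducible. Every component of \(D\) has
codimension one, so none lies in \(W\), and \(D\) is irreducible. Being
general, \(D\) is not one of the finitely many prime divisors outside
the inverse image of \(Z^\circ\). The image in \(Z\) of its generic
point is the required \(\xi\).
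\end{proof}

\begin{lemma}[Enlarging a marked prime]\label{lem:enlarge}
In a stage, let \(z\in\Omega^+\setminus\{\top\}\), and suppose that
\(\Ht P_y-\Ht P_z>\ell(z,y)\) for every \(y>z\). Then one obtains an
extension by replacing \(P_z\) with a suitable strictly larger prime
and changing nothing else.
\end{lemma}

\begin{proof}
Since \(\pi\in P_z\), the domain \(A/P_z\) is essentially of finite
type over \(k\). For \(y>z\), the chart \(S_y\subseteq K=\kappa(P_z)\)
of \(\bu_{zy}\) has dimension at least two, by Lemma~\ref{lem:witness}.
Let \(c\in K^\times\) be the product of \(c_z\) and the first entries
of these tuples. Take \(O\) from Lemma~\ref{lem:divisor}, and let \(P\)
be the inverse image of \(\fm_O\) in \(A\).

Then \(c_z\notin P\), and \(P\supsetneq P_z\) because \(O\ne K\). For
\(y>z\), Lemma~\ref{lem:witness}(a) applied to \(\fm_O\cap S_y\) gives
a witness for \((z,y)\) with kernel \(P\). Hence \(P\subsetneq P_y\),
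and \(\bu_{zy}\) is independent at \((P,P_y)\). For \(x<z\), a relation
for \(\bu_{xz}\) at \((P_x,P)\) would also be a relation at
\((P_x,P_z)\), so there is none. Thus (S1)--(S4) are preserved.
\end{proof}

\begin{proposition}\label{prop:tight}
For each \(y\in\Omega^+\), every stage has an extension in which
\begin{equation}\label{eq:tight}
 \Ht P_y-\Ht P_z\le r(z,y)\qquad(z\in\Omega^+,\ z\le y).
\end{equation}
\end{proposition}

\begin{proof}
Put \(h=\Ht P_y\). Choose \(N\) larger than \(h+\ell(x,x')\) for all
\(x<x'\). If \(y\ne\top\), apply Lemma~\ref{lem:variable} \(N\) times
with \(U=\{z\in\Omega^+:z\not\le y\}\). Now \(P_y\) still has height
\(h\), and \(\Ht P_z\ge N\) for all \(z\in\Omega^+\) with
\(z\not\le y\).

Next apply Lemma~\ref{lem:enlarge} at elements \(z<y\) of \(\Omega^+\)
for as long as possible. The ring is Noetherian and does not change, so
the process stops. At that point, each such \(z\) has some \(z'>z\)
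with
\[
 \Ht P_{z'}-\Ht P_z\le\ell(z,z')\le r(z,z').
\]
Since \(\Ht P_z\le h\), the choice of \(N\) forces \(z'\le y\).
Descending induction on \(z\) gives
\(\Ht P_y-\Ht P_z\le r(z,z')+r(z',y)\le r(z,y)\).
\end{proof}

\subsection{Pairs beginning at a principal prime}

For \(y\in\Omega^+\), put
\[
 s(y)=\max\{r(x,y):x<y,\ x\text{ an atom}\}.
\]
For a principal prime \(Q\subseteq P_y\) of a stage, possibly zero,
define
\[
 t(Q,y)=\begin{cases}
 r(x,y)&\text{if }Q=P_x,\\
 s(y)&\text{if }Q\text{ is not marked}.
 \end{cases}
\]
This number does not change when \(Q\) is extended to a later stage.

\begin{theorem}\label{thm:cut}
In a stage, let \(y\in\Omega^+\), let \(Q\subseteq P_y\) be a principal
prime, and suppose that \(t=t(Q,y)\) is finite. Every tuple
\(\bb=(b_0,\ldots,b_t)\) in \(P_y\) has a relation at \((QA',P'_y)\) in
some extension.
\end{theorem}

The proof finds equations \(g_1,\ldots,g_m\) that cut \(A_{Q,P_y}\)
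down to dimension \(t\) and are compatible with suitable witnesses.
Modulo these equations, \(\bb\) has a relation. We then force the
\(g_i\) into such a small ideal that the relation lifts.

\begin{proof}
\emph{Reductions.}
By Proposition~\ref{prop:tight}, we may assume \eqref{eq:tight}. Put
\[
 h=\Ht P_y,\qquad m=h-\Ht Q-t.
\]
If \(m\le0\), then (F3) gives a relation. If some \(b_i\) lies in
\(Q\), there is a linear relation. Assume that neither happens.

If \(Q=pA\ne0\), put \(I=(p,b_0)\). If \(Q=0\), divide \(\bb\) by its
greatest common divisor, which does not change its homogeneous
equations in any extension. Should an entry now lie outside \(P_y\),
there is a linear relation, since \(t\ge1\). Otherwise prime avoidance
gives an ideal \(I\subseteq(\bb)\) of height two with two generators.
In both cases,
\begin{equation}\label{eq:I}
 I=(v_1,v_2),\qquad \Ht I=2,\qquad
 Q\subseteq I\subseteq Q+(\bb)\subseteq P_y.
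\end{equation}

We claim that
\begin{equation}\label{eq:room}
 \Ht P_z\ge m+2\qquad
 \text{if }z\in\Omega^+,\ z\le y,\text{ and }Q\subseteq P_z.
\end{equation}
Choose an atom \(x<z\), with \(P_x=Q\) if \(Q\) is nonzero and marked.
The definition of \(t\) and \eqref{eq:weights} give
\(t+\Ht Q\ge1+r(x,y)\ge2+r(z,y)\). Together with \eqref{eq:tight},
this proves the claim.

\smallskip\noindent\emph{Choice of witnesses.}
Call a pair \(x<z\) \emph{critical} if it crosses \(I\) and \(z\le y\).
Then \(z\in\Omega^+\), and \eqref{eq:room} applies to \(z\). For every
critical pair we shall choose a witness and an ideal
\(\fk_{xz}\subseteq P_z\) such that
\begin{equation}\label{eq:k}
 \Ht(I+\fk_{xz})\ge m+2,\qquad
 w(Q+I^e)<w(\fk_{xz})\quad\text{for all }e\ge1.
\end{equation}

If \(Q\not\subseteq P_x\), take a discrete witness. Then
\(w(Q)<\infty\), and a large power of \(P_z\) serves as \(\fk_{xz}\).

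If \(Q\subseteq P_x\) and \(x\in\Omega^+\), take a discrete witness and
\(\fk_{xz}=P_x\). Here \(w(I)<\infty=w(P_x)\), and \eqref{eq:room}
applies to \(x\).

It remains to treat \(Q\subseteq P_x\) with \(x\notin\Omega^+\). Then
either \(Q=P_x\), or \(Q=0\) and \(x\) is an atom. In both cases
\(\Ht P_x+r(x,y)\le\Ht Q+t\). So the chart \(S\) of \(\bu_{xz}\)
satisfies
\begin{align*}
 \dim S&=\Ht P_z-\Ht P_x-\ell(x,z)+1\\
 &\ge h-r(z,y)-\Ht P_x-r(x,z)+1\\
 &\ge h-r(x,y)-\Ht P_x+1\ \ge\ m+1.
\end{align*}
Let \(\delta\) be the product of the first entry of \(\bu_{xz}\) and an
element of \(I\setminus P_x\). It is a nonzero nonunit of \(S\). We
choose \(\gamma_1,\ldots,\gamma_m\in P_z\) successively so that
\[
 \Ht(I,\gamma_1,\ldots,\gamma_i)\ge i+2,\qquad
 \Ht\,(\delta,\gamma_1,\ldots,\gamma_i)S\ge i+1.
\]
At step \(i\), it suffices to avoid the minimal primes of the two
preceding ideals. Those in \(A\) have height at most \(i+1<\Ht P_z\).
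Those in \(S\) have height at most \(i<\dim S\), so they differ from
the maximal ideal \(P_zS\). Hence none of these primes, pulled back to
\(A\), contains \(P_z\). Prime avoidance supplies \(\gamma_i\).

A minimal prime \(\fn\) of \((\gamma_1,\ldots,\gamma_m)S\) has height
at most \(m\), so \(\delta\notin\fn\). By Lemma~\ref{lem:witness}(a),
it gives a witness that kills every \(\gamma_i\) and has
\(w(I)<\infty\). Thus \(\fk_{xz}=(\gamma_1,\ldots,\gamma_m)\) satisfies
\eqref{eq:k}.

\smallskip\noindent\emph{An approximate relation.}
Let \(\fk\) be the intersection of the \(\fk_{xz}\) over all critical
pairs. Then \(\Ht(I+\fk)\ge m+2\). Also \(\fk\subseteq P_y\), because
\((0,y)\) is critical. By prime avoidance, choose
\(g_1,\ldots,g_m\in\fk\) with \(\Ht(I,g_1,\ldots,g_m)=m+2\). In
\(B_0=A_{P_y}\), the sequence \(v_1,v_2,g_1,\ldots,g_m\) is regular in
every order. Therefore
\[
 \dim B_0/(Q,g_1,\ldots,g_m)=h-\Ht Q-m=t.
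\]
By (F3), there is a form \(F\) over \(B_0\), of some degree \(e\ge1\)
and with a unit coefficient, such that
\begin{equation}\label{eq:approximate}
 F(\bb)\in(Q,g_1,\ldots,g_m)B_0.
\end{equation}
Put \(J=Q+I^e\), an ideal with the same radical as \(I\). By
\eqref{eq:k}, every chosen witness has \(w(J)<w(g_i)\) for all \(i\).

\smallskip\noindent\emph{Forcing the error terms.}
We construct successive extensions
\(A=A_0\subseteq A_1\subseteq\cdots\subseteq A_m\), with unchanged
guards and tuples, whose marked primes contract to those of \(A\). In
particular, the critical pairs do not change. Let \((B_i,\fn_i)\) be
the localization of \(A_i\) at the prime marked by \(y\). We maintain
three conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the chosen witnesses extend to witnesses on \(A_i\);
\item \(v_1,v_2,g_{i+1},\ldots,g_m\) is a regular sequence in \(B_i\);
\item \(g_1,\ldots,g_i\in\fn_iJ\).
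\end{enumerate}
They hold for \(i=0\). Given \(A_{i-1}\), put
\(J^*=JB_{i-1}\cap A_{i-1}=(f_1,\ldots,f_\mu)\). The minimal primes of
\(J^*\) are the contractions of those of \(IB_{i-1}\). By (b), they
have height two and do not contain \(g_i\). They do not contain \(c_y\)
either, since it is a unit of \(B_{i-1}\). So \(J^*\) and
\(g=c_y^Ng_i\) satisfy \eqref{eq:heights} for every \(N\).

Let \(x<z\) cross \(J^*\). If \(z\le y\), the pair is critical, because
a prime below the one marked by \(y\) contains \(J^*\) exactly when it
contains \(I\). Its chosen witness has
\(w(J^*)\le w(J)<w(g_i)\le w(g)\). If \(z\not\le y\), take a discrete
witness on \(A_{i-1}\). It has \(w(J^*)<\infty\), and \(w(c_y)>0\) by
(S3). Hence \(w(J^*)<w(g)\) for all these pairs once \(N\) is large.

Let \(A_i\) be given by Proposition~\ref{prop:forcing}. Then (a) holds,
and
\[
 B_i=B_{i-1}[T]_{(\fn_{i-1},T)}\big/
 \bigl(c_y^Ng_i-\textstyle\sum_jf_jT_j\bigr),\qquad
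 f_j\in JB_{i-1}\subseteq IB_{i-1}.
\]
This gives (c). It also shows that \(\dim B_i=\dim B_{i-1}+\mu-1\) and
\[
 B_i/(I,g_{i+1},\ldots,g_m)
 =\bigl(B_{i-1}/(I,g_i,\ldots,g_m)\bigr)[T]_{(\fn_{i-1},T)}.
\]
The last ring has dimension
\(\dim B_{i-1}-(m-i+3)+\mu=\dim B_i-(m-i+2)\). Since \(B_i\) is
Cohen--Macaulay, (b) follows.

\smallskip\noindent\emph{The exact relation.}
By \eqref{eq:I}, we have \(J\subseteq Q+(\bb)^e\). So
\eqref{eq:approximate} and (c) give
\[
 F(\bb)\in QB_m+\fn_m(\bb)^e.
\]
There is therefore a form \(G\) of degree \(e\), with coefficients in
\(\fn_m\), such that \((F-G)(\bb)\in QB_m\). The form \(F-G\) still has
a unit coefficient. Clearing denominators gives a relation over
\(A'=A_m\).
\end{proof}

\section{Assembly and consequences}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
If \(\Omega^+=\varnothing\), then \(\Omega=\{0,\top\}\), and we take
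\(R=\Lambda\). Otherwise, starting from the initial stage, we build a
sequence of extensions by performing tasks of four kinds.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Given \(x<y\) with \(\ell(x,y)<r(x,y)\), lengthen \(\bu_{xy}\) by
one entry. Here \(y\in\Omega^+\), so Lemma~\ref{lem:variable} applies
with \(U=\{z:z\ge y\}\).
\item Given finitely many elements generating an ideal \(J\), and an
element \(b\), apply Corollary~\ref{cor:radical}.
\item Given \(x<y\) in \(\Omega^+\) with \(r(x,y)<\infty\), and a tuple
of length \(r(x,y)+1\) in \(P_y\), apply Proposition~\ref{prop:tight}.
By (F1) and (F3), the tuple then has a relation at \((P_x,P_y)\).
\item Given \(y\in\Omega^+\), a generator of a principal prime \(Q\),
and a tuple, apply Theorem~\ref{thm:cut}.
\end{enumerate}
At the end of (T3) and (T4), we multiply \(c_y\) by a coefficient of
the relation that lies outside \(P_y\).

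A task is specified by elements of \(\Omega\) and finitely many ring
elements. Each stage is countable, so it introduces countably many
tasks. A diagonal enumeration visits every task from every stage
infinitely often. At a visit, we perform the task if its hypotheses
hold in the current stage, and do nothing otherwise.

Let \(A_\nu\) and \(P_{x,\nu}\), \(\nu\ge0\), be the resulting rings
and marked primes. Put
\[
 R=\bigcup_\nu A_\nu,\qquad \fp_x=\bigcup_\nu P_{x,\nu}.
\]
Then \(R\) is a countable local domain that dominates \(\Lambda\) and
has residue field \(k\). Prime elements of a stage remain prime in all
later stages, hence in \(R\). So \(R\) is a UFD, and a prime element of
\(R\) is prime in every stage that contains it. Each \(\fp_x\) is a
prime ideal containing none of the successive guards \(c_x\). By (S2)
and (S3), these primes form an \(\Omega\)-marking. For an atom \(x\),
the prime \(\fp_x=E_xR\) is principal. For \(x\in\Omega^+\), it has
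height at least two and is not principal.

\smallskip\noindent\emph{The spectrum.}
Let \(\fq\) be a nonprincipal prime of \(R\). Choose a finite subset
\(\Sigma\subseteq\fq\) that contains two nonassociate prime elements,
and also an element outside \(\fp_x\) for each \(x\) with
\(\fq\not\subseteq\fp_x\). Let \(b\) lie in every \(\fp_x\) containing
\(\fq\). For large \(\nu\), the proper ideal \(\Sigma A_\nu\) has
height at least two, and every marked prime containing it contains
\(b\). Task (T2) then gives \(b\in\sqrt{\Sigma R}\subseteq\fq\).
Thus \(\fq\) is the intersection of the finitely many \(\fp_x\) that
contain it, so it equals one of them. In particular, \(R\) has finite
dimension.

\smallskip\noindent\emph{The spreads.}
A relation in \(R\) for one of the tuples \(\bu_{xy}\) would be a
relation in all sufficiently late stages, contrary to (S4). By (T1),
therefore, \(\rho_R(\fp_x,\fp_y)\ge r(x,y)\).

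Conversely, a finite tuple in \(\fp_y\) lies in \(P_{y,\nu}\) for all
large \(\nu\). The relations obtained in (T3) and (T4) remain relations
in \(R\), because the guards keep one coefficient outside \(\fp_y\).
Together with \eqref{eq:principal}, which covers the case where \(y\)
is an atom, this gives
\begin{equation}\label{eq:spreads}
 \rho_R(\fp_x,\fp_y)=r(x,y)\quad(x<y),\qquad
 \rho_R(\fq,\fp_z)\le s(z),
\end{equation}
where \(z\in\Omega^+\) and \(\fq\subseteq\fp_z\) is any unmarked
principal prime.

\smallskip\noindent\emph{The dimensions.}
Apply Theorem~\ref{thm:flag} to \(\fp_x\subsetneq\fp_y\). By
\eqref{eq:spreads}, the maximum over flags of marked primes is
\(H_{xy}(n)\). An unmarked prime has height one. So any other flag
begins \(0\subsetneq\fq\subsetneq\fp_z\), with \(z\in\Omega^+\), and
\(\fq\) is its only unmarked member. Replace \(\fq\) by \(\fp_{x'}\),
where \(x'<z\) is an atom with \(r(x',z)=s(z)\). By
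\eqref{eq:principal} and \eqref{eq:spreads}, the sum does not decrease.
Hence \(\dim R_{\fp_x,\fp_y}[n]=n+H_{xy}(n)\).

Finally, a finite-dimensional domain \(B\) has
\(\dim_{\mathrm v}B=\sup_n(\dim B[n]-n)\) \cite[Ch.~IV]{Jaffard}, and
\(\sup_nH_{xy}(n)=r(x,y)\) by \eqref{eq:weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Proposition~\ref{prop:necessary}. If
they hold, apply Theorem~\ref{thm:weighted} to the weighted poset of
Proposition~\ref{prop:reduction}, and restrict the marking to \(Y\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Use Theorem~\ref{thm:main} with \(Y=\{0,\top\}\) and
\(\Lambda=k[T]_{(T)}\). For mixed characteristic, take a DVR \(W\) of
characteristic zero with residue field \(k\)
\cite[Theorem~29.1]{Matsumura}. Choose a countable subring \(B\) of
\(W\) that maps onto \(k\), and use \(\Lambda=W\cap\Frac B\).
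\end{proof}

For example, weight the chain \(0<x<\top\) by \(r(0,x)=1\),
\(r(x,\top)=2\), and \(r(0,\top)=4\). With
\(\Lambda=\mathbb Z_{(2)}\), we obtain a local UFD with residue field
\(\mathbb F_2\) and dimension sequence \((2,4,5,7,8,9,\ldots)\), whose
only nonprincipal prime is its maximal ideal. In \cite[\S7]{TVN}, this
sequence is obtained by gluing two local rings into a semilocal one.

On a three-element chain, Theorem~\ref{thm:main} describes how the
sequence of a local UFD is related to those of a localization and a
quotient.

\begin{corollary}\label{cor:triples}
Let \(a,b,c\) be integer sequences with positive initial terms. There
is a local UFD \(R\) with a nonzero nonmaximal prime \(\fp\) such that
\(R\), \(R_\fp\), and \(R/\fp\) have dimension sequences \(a\), \(b\),
and \(c\), respectively, if and only if all three satisfy
\eqref{eq:P} and
\[
 a_1\le2a_0,\qquad b_1\le2b_0,\qquad b_n+c_n\le a_n+n\quad(n\ge0).
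\]
\end{corollary}

Passing to a quotient also gives the simultaneous form of Parker's
theorem for arbitrary local domains.

\begin{corollary}\label{cor:domains}
A family of integer sequences \(a^{xy}\), indexed by the pairs \(x<y\)
of a bounded poset \(Y\), comes from a \(Y\)-marking of a local domain
if and only if it satisfies \textup{(i)} and \textup{(ii)}. The domain
can be chosen to have finite spectrum.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, adjoin
a new least element \(\bot\) to \(Y\), and put
\[
 a^{\bot0}_n=n+1,\qquad a^{\bot y}_n=a^{0y}_n+1\quad(y>0).
\]
The enlarged family satisfies (i), by \eqref{eq:excess}, and it
satisfies (ii). It satisfies (iii) at \(\bot\), because \eqref{eq:P}
gives \(a^{0y}_1\le2a^{0y}_0+1\). Let \(R\) be the UFD supplied by
Theorem~\ref{thm:main}, and let \(\fp\ne0\) be the prime marked by the
old least element. Then \(R/\fp\) realizes the given family. Every
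prime strictly containing \(\fp\) is nonprincipal, so the spectrum of
\(R/\fp\) is finite.
\end{proof}

\end{document}
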